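\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}

\title{The Entropy of Double Groves on the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the edges of the $n\times n$ square grid red and blue so that each color forms a forest. We prove that the number of such colorings is $\kappa^{n^2+o(n^2)}$, where
\[
\kappa=\frac{\Gamma(1/4)^4}{2\pi^3}=2.78640\ldots.
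\]
The same constant counts the decompositions of the grid into two groves. It also gives the exponential rate of the probability that two uniform spanning trees are edge-disjoint, and the growth rate of the Martin invariant of the toroidal grid. The proof applies a maximum principle to functional relations for a two-color Temperley--Lieb transfer matrix, and makes no assumption on Bethe roots.
\end{abstract}

\maketitle

\section{Introduction}

Counting spanning trees is a problem in linear algebra, and on a periodic graph it is solved by Fourier analysis. The $n\times n$ square grid, with free or wired boundary, has $\exp((4G/\pi+o(1))n^2)$ spanning trees, where $G$ is Catalan's constant; see \cite{BP}. Linear algebra also governs \emph{groves}, the spanning forests in which each tree reaches a prescribed set of boundary \emph{nodes} \cite{KW}.

Two groves laid over one planar network carry more structure. Gao, Lam and Xu \cite{GLX} found local rules that reduce such a superposition. Kogan \cite{Kog} used them to expand the $\mathrm{Sp}(4)$-invariant tensor of a network in a basis indexed by the reduced superpositions, which are the chord diagrams with no three pairwise crossing chords. The entries of a basis tensor are signed counts of ways to separate the diagram into two groves. To turn expansions of this kind into probabilities, one needs to know how many separations there are. For one grove the corresponding number is $1$. For two it can be exponential in the number of vertices, no determinant formula is known, and none of the reduction rules applies.

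We solve this counting problem, to exponential order, for the basic reduced graph. Let $\xi_n$ be the diagram of $n$ horizontal and $n$ vertical chords. It is the $n\times n$ grid with $4n$ pendant edges, called \emph{legs}, each ending at a node. Let $F_n$ be the number of red and blue colorings of the $2n(n-1)$ edges of the grid with no monochromatic cycle. Our main result is the following.

\begin{thm}\label{thm:main}
We have
\[
\lim_{n\to\infty}F_n^{1/n^2}=\kappa:=\frac{\Gamma(1/4)^4}{2\pi^3}.
\]
Moreover, $F_n\ge 4^{-n}\kappa^{n^2}$ for every $n$.
\end{thm}

The \emph{wired grid} is $\xi_n$ with all nodes identified. The \emph{Martin invariant} of a $4$-regular graph is the number of partitions into two spanning trees of the graph with one vertex deleted \cite[Introduction]{PY}.

\begin{cor}\label{cor:main}
Each of the following is $\kappa^{n^2+o(n^2)}$:
\begin{enumerate}
\item the number of ways to write $\xi_n$ as a superposition of two groves;
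\item the number of pairs of edge-disjoint spanning trees of the wired grid;
\item the Martin invariant of the $n\times n$ toroidal grid.
\end{enumerate}
In particular, two independent uniform spanning trees of the wired grid are edge-disjoint with probability $\exp(-(8G/\pi-\log\kappa+o(1))n^2)$, and $8G/\pi-\log\kappa=1.3077\ldots$.
\end{cor}

The classical exact entropies outside the determinantal class are those of square ice \cite{Lieb} and of edge $3$-colorings of the hexagonal lattice \cite{Bax}. Both come from the Bethe ansatz, and rigorous treatments such as \cite{DKKMT} rest on controlling the Bethe roots. The value of $\kappa$ can be guessed from the physics literature. The Martin invariant is a derivative of the $O(N)$ loop partition function at $N=-2$ \cite{PY}. On the square lattice its weights lie on the integrable line studied by Martins, Nienhuis and Rietman \cite{MNR}. Their inversion relation, solved under their assumption that the leading eigenvalue has no zeros in a strip, gives $\kappa$. Also, $\sqrt\kappa$ is the Bethe ansatz value found by Dei Cont and Nienhuis \cite{DN} for proper edge $4$-colorings of the square lattice. We know of no earlier rigorous determination of $\kappa$.

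We count all separations of $\xi_n$, whereas the tensors of \cite{Kog} involve only those whose trees contain at most two nodes. We do not treat that restricted count, or superpositions of three or more groves.

The proof places the problem at $\delta=0$ in a family of two-color loop models with imaginary loop weight $\delta$. We use the $a_3^{(2)}$ solution of the Yang--Baxter equation \cite{Jim}, in the loop form of \cite{MN,FJ,VJS}, together with fusion \cite{KRS} and $T$-systems \cite{BR,KP,KNS,Her}. The difficulty is that the model is not unitary, so there is no evident bound on the eigenvalues of its transfer matrix. Our main observation is that an \emph{odd} number of half-steps of the transfer matrix, which glues the lattice to its dual, sees only eigenvalues with an extra symmetry. For these eigenvalues the $T$-system obeys a maximum principle. Real stability shows that odd traces carry the full entropy, and an index that is constant in $\delta$ gives the matching lower bound.

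Section~\ref{sec:groves} compares $F_n$ with odd traces. Section~\ref{sec:comm} derives the $T$-system, and Section~\ref{sec:eig} bounds its solutions. Section~\ref{sec:zero} returns to $\delta=0$ and proves the results above.

\section{Double groves and the transfer matrix}\label{sec:groves}

Throughout, $L$ is a positive multiple of $4$. A \emph{link pattern} is a noncrossing matching of $2L$ boundary points of a once-punctured disk, up to isotopy. There are $\binom{2L}{L}$ of them. Let $\cH$ be the vector space with basis the pairs of link patterns, one red and one blue, so that $\dim\cH\le16^L$.

A pair of annular Temperley--Lieb diagrams acts on $\cH$ by gluing on the outside. Each contractible loop is replaced by a factor $\delta$, and each noncontractible loop by a factor $2$. Let $e_i$ and $f_i$ be the red and blue cup-cap diagrams at the points $i,i+1$. Let $\rho$ be the rotation $i\mapsto i+1$ of both colors; note that $\rho^{2L}=1$ on $\cH$.

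\begin{defn}
The \emph{transfer matrix} is $B=X_o\rho$, where $X_o=\prod_{i\text{ odd}}(e_i-f_i)$.
\end{defn}

Expanding $B^m$ gives a signed sum over \emph{words}, which have $m$ layers of $L$ letters $e$ or $f$. Consider the cylindrical lattice $(\mathbb Z/L)\times\mathbb Z$. Its edges fall into layers, horizontal at integer heights and vertical at half-integer heights. Read $e$ as a red horizontal or blue vertical edge, and $f$ as a blue horizontal or red vertical edge. A word is then an edge coloring of $m$ consecutive layers. Its red strands bound a thin neighborhood of the red spanning subgraph, and likewise for blue. The \emph{periodic extension} of a word is obtained by translating its letters by the multiples of $(-m/2,m/2)$. For odd $m$ this translation exchanges horizontal and vertical edges.

\begin{lem}\label{lem:sign}
Let $\delta=0$. Every word makes a nonnegative contribution to $\tr B^m$. The contribution is at least $1$ if the word contains a noncontractible loop of each color and its periodic extension contains no contractible loop.
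\end{lem}

\begin{proof}
Shade the regions of a blue link pattern that meet the boundary gaps $(i,i+1)$ with $i$ odd. Let $\nu$ be the number of shaded regions not containing the puncture. Unless $f_i$ closes a contractible loop, it changes $\nu$ by $\pm1$. The rotation replaces $\nu$ by $L-\nu$. So a word with nonzero trace has an even number of letters $f$, and its sign is positive.

A word containing noncontractible loops of both colors sends every basis vector to a multiple of one basis vector. The loops formed when it acts on that vector are loops of the periodic extension. If none is contractible, the trace is a power of $2$.
\end{proof}

\subsection{Arrow colorings}

An \emph{arrow coloring} of a set of lattice vertices selects one red and one blue outgoing edge at each of them. Every edge with both ends in the set must be selected exactly once, and every other edge at most once. Monochromatic cycles are then directed. Put
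\[
\gamma=\limsup_{N\to\infty}N^{-2}\log F_N .
\]

\begin{lem}\label{lem:cap}
Partition the legs of $\xi_n$ into $2n$ pairs in any way. Consider the arrow colorings of the $n\times n$ grid that have no monochromatic cycle and exactly one outgoing leg in each pair. They induce at least $\exp(\gamma n^2-Cn)$ distinct colorings of the grid edges, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
A real polynomial is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. Spanning tree polynomials are stable. Products, derivatives, identification of variables and setting a variable to zero give polynomials that are stable or zero \cite{COSW}. Gurvits \cite{Gur} proved that a stable homogeneous polynomial $P$ of degree $k$ in $k$ variables, with nonnegative coefficients, satisfies
\begin{equation}\label{eq:gurvits}
[y_1\cdots y_k]P\ \ge\ \frac{k!}{k^k}\,\inf_{y>0}\frac{P(y)}{y_1\cdots y_k}.
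\end{equation}

Square the spanning tree polynomial of the wired grid and take the coefficient of the product of the grid edge variables. Give both legs in the $j$th pair the variable $y_j$. The result $P$ is homogeneous of degree $2n$, and is stable or zero. Orienting trees toward the wired vertex shows that $[y_1\cdots y_{2n}]P$ counts the arrow colorings in the statement. At most $3^{4n}$ of them induce the same coloring of the grid edges.

To bound the infimum, take a uniform coloring counted by $F_N$, with $N\to\infty$ along a sequence attaining $\gamma$. It has $2N$ monochromatic components. Orient each toward a chosen root, apply a half-turn with probability $1/2$, and view the result from a uniform vertex. Along a subsequence, this converges to a random arrow coloring of $\mathbb Z^2$ with no monochromatic cycle. The limit is invariant under translations and half-turns, so each edge points each way with probability $1/2$.

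Restricting to an $n\times n$ grid gives a probability measure $\mu$ on the pairs of trees counted by $P$. Under $\mu$ each $y_j$ has mean exponent $1$. By Jensen's inequality,
\[
P(y)\ge e^{\Ent(\mu)}\,y_1\cdots y_{2n}\qquad(y>0).
\]
Now tile the $N\times N$ grid by $n\times n$ grids, with a uniform offset. Up to boundary terms, there are $2n$ edges per tile that lie in no tile. Subadditivity and concavity of entropy give $\gamma n^2\le\Ent(\mu)+2n\log2$. Apply \eqref{eq:gurvits}.
\end{proof}

\begin{prop}\label{prop:odd}
There are an odd integer $m_0$ and a constant $C$ with the following property. If $L=n+2$, $m=2n+m_0$ and $\delta=0$, then
\[
\tr B^m\ge\exp(\gamma n^2-Cn).
\]
\end{prop}

\begin{proof}
We work with arrow colorings of the cylinder. Call a row \emph{standard} if its horizontal edges point right and, at each of its vertices, the two vertical edges point the same way. A standard row is a \emph{red row} or \emph{blue row} if all its horizontal edges have that color. A directed cycle within standard rows is noncontractible.

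A \emph{slab} is an arrow coloring of consecutive rows with no contractible monochromatic cycle. Suppose that the cylinder is filled with slabs and standard rows. Suppose also that each slab has one red and one blue row directly above it, and one of each directly below it. A monochromatic path leaving a slab is then trapped in the row of its own color. Hence there is no contractible monochromatic cycle. Each monochromatic component is infinite or contains exactly one cycle, so there is no contractible loop either.

The \emph{pattern} of a vertical layer is the list of its directions. It is \emph{paired} if columns $2j-1$ and $2j$ have opposite directions for every $j$. We use two kinds of slab.

\emph{Sorting slabs.} A single row can change any set of pairs from $\uparrow\downarrow$ below to $\downarrow\uparrow$ above. Point the horizontal edge inside each such pair to the right, and all other horizontal edges to the left. Every vertex has two outgoing edges, and we give them different colors. The mirror construction makes the opposite change. So two sorting slabs connect any two paired patterns.

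\emph{The main slab.} Apply Lemma~\ref{lem:cap}, pairing the left and right legs of each row. On the top and on the bottom, pair the legs in columns $2j-1$ and $2j$. Add column $n+1$ as a red path pointing up, and column $n+2$ as a blue path pointing down. In each row we must fill in a path $v,w_1,w_2,v'$, where $v,v'$ belong to the grid and $w_1,w_2$ to the new columns. Exactly one of $v,v'$ has an outgoing leg on this path.
\begin{itemize}
\item If it is $v$, take $w_1\to w_2$ blue and $w_2\to v'$ red.
\item If it is $v'$, take $w_2\to w_1$ red and $w_1\to v$ blue.
\end{itemize}
A monochromatic path leaving the grid sideways joins the column of its color and stays there. So we obtain a slab, and its top and bottom patterns are paired.

It remains to close up with an odd period. Let $\Sigma$ consist of alternating red and blue rows, with vertical directions alternating from column to column. Every band of height $5$ in $\Sigma$ contains noncontractible loops of both colors. Translate the letters of $\Sigma$ by $(-m/2,m/2)$ to get a coloring $\Sigma'$. In $\Sigma'$ the vertical layers are monochromatic and alternate in color, while the colors of the horizontal edges alternate in both directions. Point the horizontal edges right. At each vertex, select the vertical edge whose color differs from that of the edge to its right. Whether this is the upper or the lower edge depends only on the parity of the column. Thus $\Sigma'$ also consists of standard rows with a paired pattern.

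Use $\Sigma$ at heights at most $5$ and $\Sigma'$ at heights at least $m/2$. In between, stack two sorting slabs, a main slab and two more sorting slabs, separated by standard rows as above. There is room if $m_0$ is large enough. Take the word at heights in $(0,m/2]$. Its periodic extension agrees with our coloring on $(0,m/2+5]$. The noncontractible loops in the two end bands confine every loop of the extension to a translate of this range. Lemmas~\ref{lem:sign} and~\ref{lem:cap} finish the proof.
\end{proof}

\section{Commuting transfer matrices}\label{sec:comm}

From now on
\[
q=\sqrt{-1}\,r,\qquad 0<r<1,\qquad \delta=q+q^{-1},\qquad p=q^4=r^4 .
\]
Thus $q^2=-p^{1/2}$, and $\delta\to0$ as $r\to1$. The two-color Temperley--Lieb category is semisimple for these $q$, and we work in its idempotent completion. Let $V$ be the object consisting of one strand of each color. On $V\otimes V$ put
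\[
X=e-f,\qquad Y=e+f-\tfrac2\delta ef .
\]
Then $Y^2=X^2=\delta Y$ and $XY=YX=\delta X$. Define
\[
R(z)=b(z)-e-f+b(-q^4/z)\,ef,\qquad b(z)=\frac{z-q^2}{q(z-1)} .
\]
This is the $a_3^{(2)}$ matrix of \cite{Jim,MN,FJ,VJS}. With subscript $i$ denoting the action on strands $i,i+1$, it satisfies
\begin{equation}\label{eq:YBE}
R_1(z)R_2(zw)R_1(w)=R_2(w)R_1(zw)R_2(z),\qquad R(z)R(1/z)=b(z)b(1/z).
\end{equation}

Draw $R$ as a square tile in the annulus. Its inputs are the left and inner sides, its outputs are the outer and right sides, and the identity joins left to outer. The following properties are read off from the definition.
\begin{enumerate}
\item[(R1)] Exchanging two opposite sides of the tile swaps $1\leftrightarrow ef$ and $e\leftrightarrow f$. It takes $R(z)$ to $R(-q^4/z)$.
\item[(R2)] The only poles are simple, at $z=1$ and $z=-q^4$. Their residues are multiples of $1$ and $ef$ respectively.
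\item[(R3)] $R(q^2)=-Y$ and $R(q^{-2})Y=0$.
\item[(R4)] $R(\infty)=q^{-1}(1-qe)(1-qf)$ is a product of a red and a blue Kauffman bracket crossing, and $R(0)$ is its inverse.
\end{enumerate}
The next identity lets a line pass through the vertex $X$, at the cost of changing the sign of its parameter.

\begin{lem}\label{lem:pass}
Let
\[
c(z)=\frac{b(z/q)}{b(-z/q)}=\frac{(z+q)(z-q^3)}{(z-q)(z+q^3)}.
\]
Then
\[
R_1(z/q)R_2(zq)X_1=c(z)\,X_2R_1(-zq)R_2(-z/q).
\]
The same holds with the indices $1,2$ exchanged.
\end{lem}

\begin{proof}
The Temperley--Lieb algebra on three strands has two simple modules. On one of them all $e_i$ vanish. The other, $M$, has a basis $x,y$ with $e_1x=\delta x$, $e_1y=x$, $e_2y=\delta y$ and $e_2x=y$. We check the identity on the four tensor products.

If $e_i=f_i=0$, both sides vanish. If only the $f_i$ vanish, use $b(zq)(b(z/q)-\delta)=-1$ to see that both sides equal $-b(z/q)e_2e_1$. The case where only the $e_i$ vanish is the same.

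Write $M\otimes M=\Sym^2M\oplus\mathbb Cw$, where $w=x\otimes y-y\otimes x$. The $R_i$ preserve the summands and the $X_i$ exchange them. We have
\[
R_i(z)w=-b(1/z)w,\qquad X_1w=2(\delta xy-x^2),\qquad X_2w=-2(\delta xy-y^2).
\]
By \eqref{eq:YBE} and (R3), the left side sends $w$ into $\im Y_2\cap\Sym^2M$, which is the line through $X_2w$. So on $w$ it suffices to compare the coefficients of $y^2$. They are
\[
2b(z/q)\bigl((\delta^2-1)b(-q^3/z)-\delta\bigr)\qquad\text{and}\qquad 2c(z)\,b(-1/(zq))\,b(-q/z).
\]
Both equal $2b(z/q)(q^3z+1)/(z+q^3)$.

Finally, consider the anti-automorphism exchanging the indices $1,2$. It takes the identity at $z$ to the identity at $-z$. On $M\otimes M$ it is the adjoint for a nondegenerate form that makes the two summands orthogonal. Hence the identity on $w$ implies the identity on $\Sym^2M$.
\end{proof}

\subsection{Fusion}

Let $\Lambda^a=\bigcap_i\im Y_i\subset V^{\otimes a}$. This is the subobject on which $e_i+f_i=\delta$ for all $i$. The automorphism $e_i\mapsto\delta-e_i$ of the Hecke algebra transposes partitions. Schur--Weyl duality therefore gives
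\[
\Lambda^a=\bigoplus_{\lambda\subset(2,2),\ |\lambda|=a}V_\lambda\boxtimes V_{\lambda'},
\]
where $V_\lambda$ is the simple Temperley--Lieb object with $\lambda_1-\lambda_2$ strands. In particular $\Lambda^3\cong V$, the object $\Lambda^4$ is trivial, and $\Lambda^5=0$. By \eqref{eq:YBE} and (R3), the stack of tiles
\[
M_a(z)=R_1(z)R_2(q^2z)\cdots R_a(q^{2a-2}z)
\]
maps $\Lambda^a\otimes V$ to $V\otimes\Lambda^a$. We always restrict it to $\Lambda^a\otimes V$.

Given nonzero $\theta_1,\dots,\theta_{2L}$, let $t_a(z)$ be the ring formed by $M_a(z/\theta_1),\dots,M_a(z/\theta_{2L})$, with $\Lambda^a$ running around the annulus. Put $t_0=1$. These rings commute, by the usual argument: the tiles exchanging two bundles are generically invertible and can be pulled around the annulus by \eqref{eq:YBE}. By (R4), at $z=0$ and $z=\infty$ the ring shrinks to the puncture. Since a noncontractible loop has weight $2$,
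\begin{equation}\label{eq:asym}
t_a(0)=t_a(\infty)=\binom4a\quad\text{on }\cH .
\end{equation}
By (R1), exchanging the inside and outside of the annulus takes $t_a(z;\theta)$ to $t_a(-q^{6-2a}/z;\theta^{-1})$. We call this anti-automorphism of the diagram algebra the \emph{reflection}.

\begin{lem}\label{lem:fusion}
\begin{enumerate}
\item The poles of $M_a(z)$ are at most simple and lie at $z=1$ and $z=-q^{6-2a}$.
\item For generic $\theta$, we have $\Res_{\theta_j}t_{a+1}=(\Res_{\theta_j}t_1)\,t_a(q^2\theta_j)$.
\item We have $t_4(z)=\prod_jD(z/\theta_j)$ and $t_3(q^2z)=t_1(-q^4z)\prod_jd(z/\theta_j)$, where
\[
D(z)=\frac{(z-q^2)(z+q^{-4})}{(z-1)(z+q^{-2})},\qquad d(z)=\frac{(z-1)(z+q^{-4})}{(z-q^{-2})(z+q^{-2})} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) At $q^{2i-2}z=1$ with $i\ge2$, the residue contains the factor $R_{i-1}(q^{-2})$. This commutes with the factors to its right and kills $\Lambda^a$. The poles of the second type are handled by reflection.

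(2) The product $t_1(z)t_a(q^2z)$ is the ring with $V\otimes\Lambda^a$ running around it. Every stack preserves the subobject $\Lambda^{a+1}$. The residue of the $j$th stack at $z=\theta_j$ has leftmost factor $R_2(q^2)=-Y_2$, so its image lies in $V\otimes\Lambda^{a+1}$. The quotient by $\Lambda^{a+1}$ therefore contributes nothing.

(3) Since $\Lambda^4$ is trivial and $V$ is simple, $M_4(z)$ is a scalar $D(z)$. It equals $1$ at $0$ and $\infty$ by (R4). It vanishes at $q^2$, because its image then lies in $\Lambda^5$. Together with (1), this determines $D$.

Identify $\Lambda^3$ with $V$ so that $\Lambda^4\subset V\otimes\Lambda^3$ becomes the cup. By (R1) and \eqref{eq:YBE}, the operator $R_1(z)R_2(-q^4z)$ moves a cup across a strand with the factor $b(z)b(1/z)$. The operator $M_4(z)$ does so with the factor $D(z)$. Cancelling $R_1(z)$ gives $M_3(q^2z)=d(z)R(-q^4z)$, with $d(z)=D(z)/(b(z)b(1/z))$.
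\end{proof}

Define $h_0=1$, $h_s=0$ for $s<0$, and
\begin{equation}\label{eq:h}
h_s(z)=\sum_{a=1}^4(-1)^{a-1}t_a(z)\,h_{s-a}(q^{2a}z)\qquad(s\ge1).
\end{equation}

\begin{lem}\label{lem:h}
For all $\theta$ and $s\ge1$, the product $h_s(z)\prod_j(q^{2s-2}z-\theta_j)(z+q^4\theta_j)$ is a polynomial in $z$.
\end{lem}

\begin{proof}
By continuity we may take $\theta$ generic. Put $z_i=q^{2i-2}z$. Then $h_s(z)$ is a signed sum over the ways to cut $z_1,\dots,z_s$ into consecutive blocks, where a block of length $a$ starting at $z_i$ contributes $t_a(z_i)$. Its poles are at most simple, at $z_i=\theta_j$ or $z_i=-q^4\theta_j$.

A pole at $z_i=\theta_j$ comes only from terms with a block starting at $z_i$. These terms sum to $h_{i-1}(z)h_k(z_i)$, where $k=s-i+1$. By Lemma~\ref{lem:fusion}(2), including the case $t_5=0$,
\[
\Res_{\theta_j}h_k=(\Res_{\theta_j}t_1)\sum_{a=0}^4(-1)^at_a(q^2\theta_j)\,h_{k-1-a}(q^{2a+2}\theta_j).
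\]
By \eqref{eq:h} this vanishes unless $k=1$, that is, unless $i=s$. Reflection reverses the order of the blocks, and shows that a pole at $z_i=-q^4\theta_j$ requires $i=1$.
\end{proof}

\subsection{Symmetric characters}

Now fix $\theta=(q^{-1},q,\dots,q^{-1},q)$, and put
\[
g(z)=\Bigl(\frac{(z-q)(z+q^3)}{q^2z}\Bigr)^L,\qquad A_a(z)=g(z)g(q^2z)\cdots g(q^{2a-2}z)\,t_a(z).
\]
Let $Y_o=\prod_{i\text{ odd}}Y_i$ and $\cK=Y_o\cH$. The operator $\sigma=\delta^{-L}X_o$ is an involution of $\cK$. The operator $B=\sigma Y_o\rho$ maps $\cH$ into $\cK$.

Let $\tilde t_a$ denote the ring with $q$ and $q^{-1}$ exchanged in $\theta$. By \eqref{eq:YBE} and Lemma~\ref{lem:pass},
\[
t_a(z)Y_o=Y_o\tilde t_a(z),\qquad t_a(z)X_o=\prod_{i=1}^ac(q^{2i-2}z)^L\,X_o\tilde t_a(-z).
\]
Since $g(z)c(z)^L=g(-z)$, the $A_a(z)$ preserve $\cK$, and
\begin{equation}\label{eq:sigma}
\sigma A_a(z)\sigma=A_a(-z)\quad\text{on }\cK .
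\end{equation}

At $z=q$ the even tiles of $t_1$ have a pole with residue $(1-q^2)\cdot1$, and the odd tiles equal $-Y$. At $z=-q^3$ the odd tiles have a pole with residue $q^2(1-q^2)ef$, and the even tiles are the mirror image of $-Y$. With $N=(1-p)^Lp^{-L/2}$, this gives
\begin{equation}\label{eq:special}
A_1(q)=NY_o\rho,\qquad A_1(-q^3)=NY_o\rho^{-1}.
\end{equation}
Hence on $\cK$ we have $B=N^{-1}\sigma A_1(q)$ and $B^2=N^{-2}A_1(-q)A_1(q)$.

Decompose $\cK$ into joint generalized eigenspaces $E_\chi$ of the $A_a(z)$. By \eqref{eq:sigma}, $\sigma$ permutes them.

\begin{defn}
The character $\chi$ is \emph{symmetric} if $\sigma E_\chi=E_\chi$. Equivalently, every $\chi(A_a(z))$ is an even function of $z$.
\end{defn}

Since $B$ maps $E_\chi$ into $\sigma E_\chi$, only symmetric characters contribute to $\tr B^m$ for odd $m$. For a function $u$ of a variable $\zeta$, write $u^\pm(\zeta)=u(p^{\pm1/2}\zeta)$. Put
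\[
\varphi_k(\zeta)=(p^k\zeta-2+p^{-k}\zeta^{-1})^{L/2}.
\]

\begin{prop}\label{prop:T}
Let $\chi$ be symmetric. There are Laurent polynomials $T_{a,s}(\zeta)$, for $a=1,2$ and $s\ge0$, with exponents in $[-aL/2,aL/2]$, such that $T_{1,0}=\varphi_0$, $T_{2,0}=\varphi_0^+\varphi_0^-$, and for $s\ge1$
\begin{equation}\label{eq:T}
\begin{aligned}
T_{1,s}^+T_{1,s}^-&=T_{1,s+1}T_{1,s-1}+T_{2,s},\\
T_{2,s}^+T_{2,s}^-&=T_{2,s+1}T_{2,s-1}+\varphi_{1+s/2}\,\varphi_{-1-s/2}\,T_{1,s}^2 .
\end{aligned}
\end{equation}
The eigenvalue of $B^2$ on $E_\chi$ has modulus $N^{-2}|T_{2,1}(1)|$.
\end{prop}

\begin{proof}
Write $A_a$ also for $\chi(A_a(z))$, regarded as a function of $\zeta=-p^{(a-3)/2}z^2$. Set $A_0=1$, and $A_a=0$ for $a\notin[0,4]$. We have
\[
D(z/q)D(zq)=\frac{(z-q^3)(z+q^{-5})}{z^2-q^{-2}},\qquad d(z/q)d(zq)=\frac{(z-q)(z+q^{-5})}{(z+q^{-1})(z-q^{-3})} .
\]
Multiply the formulas of Lemma~\ref{lem:fusion}(3) by the factors $g$, and use the evenness of $A_1$. The result is
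\begin{equation}\label{eq:dual}
A_3=\psi A_1,\qquad A_4=\psi^+\psi^-,\qquad\text{where }\psi=\varphi_{3/2}\,\varphi_{-3/2}.
\end{equation}

Define $U_{a,0}=1$ and
\[
U_{a,s}(\zeta)=\det\bigl(A_{a-i+j}(p^{(i+j-s-1)/2}\zeta)\bigr)_{i,j=1}^s .
\]
Then $U_{0,s}=1$, and the Desnanot--Jacobi identity gives
\begin{equation}\label{eq:hirota}
U_{a,s}^+U_{a,s}^-=U_{a,s+1}U_{a,s-1}+U_{a+1,s}U_{a-1,s}.
\end{equation}
Put $\Psi_j=\prod_{l=1}^j\psi(p^{l-(s+1)/2}\zeta)$. By \eqref{eq:dual}, the $(i,j)$ entry in the determinant $U_{3,s}$ is $\Psi_j/\Psi_{i-1}$ times the $(j,i)$ entry in $U_{1,s}$. Hence $U_{3,s}=\Psi_sU_{1,s}$.

Expanding along the first row and comparing with \eqref{eq:h} gives
\begin{equation}\label{eq:U}
U_{1,s}=\chi(h_s(z))\prod_{i=1}^sg(q^{2i-2}z),\qquad\zeta=-p^{(s-3)/2}z^2 .
\end{equation}
By Lemma~\ref{lem:h}, the poles of $h_s$ have order at most $L$ and lie at $q^{3-2s}$, $-q^3$, $q^{1-2s}$ and $-q^5$. The factors $g$ cancel the first two. The last two cannot occur, because $U_{1,s}$ is even in $z$ and their negatives are not poles. Moreover, $U_{1,s}$ vanishes to order at least $L$ at $z=q^{3-2i}$ for $1\le i<s$. Therefore
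\[
U_{1,s}=\Phi_sT_{1,s},\qquad \Phi_s=\prod_{i=1}^{s-1}\varphi_{i-s/2},
\]
where $T_{1,s}$ is a Laurent polynomial. Its degree is bounded as claimed by \eqref{eq:asym}.

Set $\Phi_0=1/\varphi_0$, so that $\Phi_s^+\Phi_s^-=\Phi_{s+1}\Phi_{s-1}$ for all $s\ge1$. Define $T_{2,s}$ by $U_{2,s}=\Phi_s^+\Phi_s^-T_{2,s}$. Then \eqref{eq:hirota} for $a=1$ is the first relation in \eqref{eq:T}, and it shows that $T_{2,s}$ is a Laurent polynomial. The case $a=2$ is the second relation, because
\[
\Psi_s(\zeta)=\Phi_s(p\zeta)\,\Phi_s(\zeta/p)\,\varphi_{1+s/2}(\zeta)\,\varphi_{-1-s/2}(\zeta).
\]

Finally, $\rho^2$ has finite order and commutes with $Y_o$ and the $A_a(z)$. So \eqref{eq:special} gives $|T_{1,1}(p^{-1/2})|=|T_{1,1}(p^{1/2})|$. The eigenvalue of $B^2$ thus has modulus $N^{-2}|T_{1,1}^+(1)T_{1,1}^-(1)|$. Now use \eqref{eq:T} and $\varphi_0(1)=0$.
\end{proof}

\section{The symmetric eigenvalues}\label{sec:eig}

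We first remove the exponential growth in $L$ from \eqref{eq:T}. For $s\ge0$ and $\ell=1+s/2$, put
\[
k_s(\zeta)=p^{-\ell/2}\exp\Bigl(-\sum_{j\ge1}\frac{p^{\ell j}(\zeta^j+\zeta^{-j})}{j(p^j+p^{-j})}\Bigr),\qquad p^{\ell+1}<|\zeta|<p^{-\ell-1}.
\]
Comparing Laurent series gives
\begin{equation}\label{eq:k}
k_s^+k_s^-=k_{s+1}k_{s-1},\qquad k_s(p\zeta)k_s(\zeta/p)=p^{-\ell}(1-p^\ell\zeta)(1-p^\ell/\zeta).
\end{equation}
The $L$th power of the last expression is $\varphi_\ell\varphi_{-\ell}$.

For a symmetric $\chi$, set $u_{1,s}=T_{1,s}/k_s^L$ and $u_{2,s}=T_{2,s}/(k_s^+k_s^-)^L$. These are holomorphic near the annulus $\cA=\{p^{1/2}\le|\zeta|\le p^{-1/2}\}$. On the unit circle they satisfy, for $s\ge1$,
\begin{equation}\label{eq:u}
u_{1,s}^+u_{1,s}^-=u_{1,s+1}u_{1,s-1}+u_{2,s},\qquad u_{2,s}^+u_{2,s}^-=u_{2,s+1}u_{2,s-1}+u_{1,s}^2 .
\end{equation}
The eigenvalue of $B^2$ on $E_\chi$ has modulus
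\begin{equation}\label{eq:mod}
|u_{2,1}(1)|\,\kappa(p)^L,
\end{equation}
where $\kappa(p)=p(1-p)^{-2}k_1^+(1)k_1^-(1)$. Explicitly,
\begin{equation}\label{eq:kappa}
\log\kappa(p)=-\frac12\log p+2\sum_{j\ge1}\frac{p^j-p^{2j}}{j(1+p^{2j})}.
\end{equation}

The boundary data are $u_{1,0}=\varepsilon^{L/2}$ and $u_{2,0}=u_{1,0}^+u_{1,0}^-$, where $\varepsilon=(\zeta-2+\zeta^{-1})/k_0^2$. For $|\zeta|=1$, the numbers $k_0(p\zeta)$ and $k_0(\zeta/p)$ are conjugate. So \eqref{eq:k} shows that $|\varepsilon|=1$ on the circles $|\zeta|=p^{\pm1}$. Since $\varepsilon(1)=0$, we have $|\varepsilon|<1$ between them. Also $\max_\cA|\varepsilon|\to0$ as $p\to0$. Hence for each $p_0<1$ there is $\vartheta<1$ such that
\begin{equation}\label{eq:small}
|u_{a,0}(\zeta)|\le\vartheta^L\qquad(|\zeta|=1,\ p\le p_0).
\end{equation}

Let $u$ be holomorphic near $\cA$, and let $|\zeta_0|=1$. Harmonic measure from $\zeta_0$ is the same on the two boundary circles of $\cA$, so
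\begin{equation}\label{eq:poisson}
\log|u(\zeta_0)|\le\frac12\int\log|u^+u^-|\,dP_{\zeta_0},
\end{equation}
with equality if $u$ has no zeros in $\cA$. Here $P_{\zeta_0}$ is a probability measure on the unit circle. Its density $\sum_{j\in\mathbb Z}2(\zeta/\zeta_0)^j/(p^{j/2}+p^{-j/2})$ is positive, and is bounded below uniformly for $p\le p_0$. Write $\|u\|$ for the maximum of $|u|$ on the unit circle. Then \eqref{eq:poisson} gives $\|u\|^2\le\|u^+u^-\|$.

\begin{prop}\label{prop:max}
For every symmetric $\chi$ and every $s\ge0$,
\[
\|u_{a,s}\|\le w_{a,s}:=(s+1)\,16^{(a+1)s}.
\]
Consequently, for odd $m$,
\[
|\tr B^m|\le16^L\bigl(2^{13}\kappa(p)^L\bigr)^{m/2}.
\]
\end{prop}

\begin{proof}
We begin with a crude bound, in which $C$ may depend on $L$ and $q$ but not on $s$. In \eqref{eq:U} take $|\zeta|=p^{1/4}$. The points $z_i=q^{2i-2}z$ then have moduli in $r^{1/2+\mathbb Z}$, away from all poles of the $t_a$. By \eqref{eq:asym}, we have $\sum_{a=1}^4|\chi(t_a(z_i))|\le16$ for all but a bounded number of $i$. So \eqref{eq:h} gives $|\chi(h_s(z))|\le C16^s$. Dividing \eqref{eq:U} by $\Phi_s$ gives
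\[
T_{1,s}=\chi(h_s(z))\,g(z_s)\prod_{i=1}^{s-1}\Bigl(\frac{z_i+q^3}{q(z_i+q)}\Bigr)^L .
\]
The quotient inside the product tends geometrically to $q^{-1}$ for large $z_i$, and to $q$ for small $z_i$. The numbers of large and small $z_i$ differ by a bounded amount, so the product is bounded. Both $|g(z_s)|$ and $|k_s|^L$ have order $p^{-sL/4}$. Since $T_{1,s}$ has bounded degree, it follows that $|u_{1,s}|\le C16^s$ on $\cA$. By \eqref{eq:u}, $\|u_{2,s}\|\le C16^{2s}$. Thus $\|u_{a,s}\|/w_{a,s}\to0$ as $s\to\infty$.

For $s\ge1$, \eqref{eq:u} and \eqref{eq:poisson} give
\begin{align*}
\|u_{1,s}\|^2&\le\|u_{1,s+1}\|\,\|u_{1,s-1}\|+\|u_{2,s}\|,\\
\|u_{2,s}\|^2&\le\|u_{2,s+1}\|\,\|u_{2,s-1}\|+\|u_{1,s}\|^2 .
\end{align*}
The numbers $w_{a,s}$ satisfy the reverse inequalities, because $s+1\le16^s$. Suppose that $K=\max\|u_{a,s}\|/w_{a,s}$ exceeds $1$. By \eqref{eq:small}, it is not attained at $s=0$. It is not attained with $a=1$, since the first inequality would give
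\[
K^2w_{1,s}^2\le K^2w_{1,s+1}w_{1,s-1}+Kw_{2,s}<K^2w_{1,s}^2 .
\]
Hence $\|u_{1,s}\|<Kw_{1,s}$ for all $s$. The second inequality then shows that it is not attained with $a=2$, a contradiction.

The trace bound follows from \eqref{eq:mod} and $w_{2,1}=2^{13}$.
\end{proof}

To show that this bound is attained, we isolate the top of the symmetric spectrum.

\begin{lem}\label{lem:gap}
Fix $p_0<1$. If $L$ is large enough, then for all $p\le p_0$ and all symmetric $\chi$,
\[
|u_{2,1}(1)|\notin[1-L^{-3},\,1-L^{-4}].
\]
\end{lem}

\begin{proof}
All constants in this proof depend only on $p_0$. Write $u_a=u_{a,1}$ and $W_a=u_a^+u_a^-$. By \eqref{eq:u}, \eqref{eq:small} and Proposition~\ref{prop:max}, on the unit circle we have
\begin{equation}\label{eq:approx}
W_1=u_2+O(\eta),\qquad W_2=u_1^2+O(\eta),\qquad\eta=\vartheta^L .
\end{equation}
Since $\|u_a\|^2\le\|W_a\|$, it follows that $\|u_a\|$ and $\|W_a\|$ are at most $1+O(\eta)$.

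Each $W_a$ is a Laurent polynomial with exponents in $[-2L,2L]$, divided by the $L$th power of a product of shifts of $k_1$. After removing its constant factor, that product is bounded above and below on a fixed annulus around the unit circle. Hence $|W_a|\le C^L$ there. The three circles theorem and Cauchy's estimate give
\begin{equation}\label{eq:bern}
|W_a'(\zeta)|\le CL\qquad\text{for }\bigl|\log|\zeta|\bigr|\le1/(2L).
\end{equation}

Let $\langle\cdot\rangle$ denote the mean over the unit circle. If $|W_a|\le1/2$ at a point of the circle, then \eqref{eq:bern} gives $\langle\log|W_a|\rangle\le-c/L$. Also, Jensen's formula gives
\begin{equation}\label{eq:jensen}
\langle\log|W_a|\rangle-2\langle\log|u_a|\rangle=\sum_{\zeta\in\cA,\ u_a(\zeta)=0}\Bigl(\tfrac12\log\tfrac1p-\bigl|\log|\zeta|\bigr|\Bigr)\ge0 .
\end{equation}

Now suppose that $|u_2(1)|\ge1-L^{-3}$. By \eqref{eq:poisson} and the bound on $\|W_2\|$, we have $\langle\log|W_2|\rangle\ge-CL^{-3}$. Hence $|W_2|>1/2$ on the circle, and \eqref{eq:approx} gives $\log|W_2|=2\log|u_1|+O(\eta)$. By \eqref{eq:jensen}, $\langle\log|W_1|\rangle\ge-CL^{-3}$. Hence $|W_1|>1/2$ on the circle, and $\log|W_1|=\log|u_2|+O(\eta)$.

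The left side of \eqref{eq:jensen} is therefore $O(L^{-3})$ for $a=1,2$. On the other hand, \eqref{eq:bern} shows that $W_a$ has no zero within $c/L$ of the circle. So every term on the right side is at least $c/L$. It follows that $u_1$ and $u_2$ have no zeros in $\cA$, and \eqref{eq:poisson} is an equality for both. Writing $x_a$ for the maximum of $\bigl|\log|u_a|\bigr|$ on the circle, we get
\[
x_1\le\tfrac12x_2+O(\eta),\qquad x_2\le x_1+O(\eta).
\]
Thus $|u_2(1)|=1+O(\eta)$, which exceeds $1-L^{-4}$.
\end{proof}

\begin{prop}\label{prop:lower}
Fix $r_0\in(0,1)$. For all large $L$, the operator $B^2$ at $r=r_0$ has an eigenvalue of modulus at least $\frac12\kappa(r_0^4)^L$.
\end{prop}

\begin{proof}
Take $L$ as in Lemma~\ref{lem:gap} for $p_0=r_0^4$, and let $r$ vary in $(0,r_0]$. Exchanging red and blue commutes with $Y_o$ and the $A_a(z)$. Since $L$ is even, it also commutes with $\sigma$ and $B$. Let $\cK^+$ be its fixed space in $\cK$. This space varies continuously with $r$, and on it $\sigma$ commutes with $B^2$.

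For $\alpha\in[1-L^{-3},1-L^{-4}]$, consider the sum of the generalized eigenspaces of $B^2$ in $\cK^+$ whose eigenvalues have modulus greater than $\alpha\kappa(p)^L$. Let $I(r)$ be the trace of $\sigma$ on this sum. Nonsymmetric characters come in pairs exchanged by $\sigma$, with the same eigenvalue of $B^2$, so they contribute nothing. By Lemma~\ref{lem:gap} and \eqref{eq:mod}, the integer $I(r)$ does not depend on $\alpha$. At any given $r$ we may choose $\alpha$ so that no eigenvalue has modulus $\alpha\kappa(p)^L$. The corresponding spectral projection is continuous near that $r$. Hence $I$ is constant on $(0,r_0]$.

As $r\to0$, we have $|\delta|\to\infty$, and $\kappa(p)/|\delta|^2\to1$ by \eqref{eq:kappa}. The matrix $\delta^{-L}B$ on $\cH$ tends to a matrix $B_0$. It rotates a pair of link patterns, up to sign, if after the rotation each odd pair of neighbors is joined by a short arc in exactly one color. Here a short arc is one that does not surround the puncture. All other basis vectors are sent to zero.

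A basis vector that survives every power of $B_0$ has short arcs of one color at all odd pairs, and short arcs of the other color at all even pairs. There are two such vectors, and both $B_0$ and the color exchange swap them. So on color-symmetric vectors $B_0$ has exactly one nonzero eigenvalue, which is simple and equal to $1$. For small $r$, the space defining $I(r)$ is therefore a line, and $I(r)=\pm1$. Thus $I(r_0)\ne0$, and the space defining $I(r_0)$ is nonzero.
\end{proof}

\section{The case $\delta=0$}\label{sec:zero}

As $p\to1$, the series in \eqref{eq:kappa} is a Riemann sum. Therefore
\[
\lim_{p\to1}\log\kappa(p)=2\int_0^\infty\frac{e^{-t}-e^{-2t}}{t(1+e^{-2t})}\,dt=2\sum_{j\ge0}(-1)^j\log\frac{2j+2}{2j+1}.
\]
Grouping the terms in pairs and using $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$ gives
\begin{equation}\label{eq:limit}
\lim_{p\to1}\kappa(p)=\prod_{j\ge0}\Bigl(\frac{(4j+2)(4j+3)}{(4j+1)(4j+4)}\Bigr)^2=\Bigl(\frac{\Gamma(1/4)}{\Gamma(1/2)\Gamma(3/4)}\Bigr)^2=\kappa .
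\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $L$ and odd $m$, the trace of $B^m$ is a polynomial in $\delta$. Let $r\to1$ in Proposition~\ref{prop:max}. By \eqref{eq:limit}, at $\delta=0$ we have
\[
\tr B^m\le16^L(2^{13}\kappa^L)^{m/2}.
\]
Take $L=n+2$ and $m=2n+m_0$. Proposition~\ref{prop:odd} gives $\gamma n^2\le n^2\log\kappa+O(n)$, so $\gamma\le\log\kappa$.

For the lower bound, fix $n$ and choose $r$ with $|\delta|\le1$. Let $L$ and $k$ be multiples of $n$. A word for $B^{2k}$ is a coloring of $k$ rows of the cylinder. Tile these rows by $kL/n^2$ copies of the $n\times n$ grid, leaving $2n$ further edges per tile. A tile containing a monochromatic cycle contains a contractible loop, and so contributes a factor $\delta$. Each layer closes at most one noncontractible loop of each color. Hence every entry of $B^{2k}$ has modulus at most
\[
16^k\bigl(4^n(F_n+|\delta|4^{n^2})\bigr)^{kL/n^2}.
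\]
Letting $k\to\infty$ bounds the spectral radius of $B^2$. Compare this bound with Proposition~\ref{prop:lower} and let $L\to\infty$, to get
\[
\kappa(p)^{n^2}\le4^n(F_n+|\delta|4^{n^2}).
\]
Finally let $r\to1$. This gives $F_n\ge4^{-n}\kappa^{n^2}$, which together with $\gamma\le\log\kappa$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bounds in (1) and (3) follow by restricting to a square subgrid, which omits $O(n)$ edges. In (2), the two trees leave exactly $2n$ edges unused, and these can be chosen in $e^{o(n^2)}$ ways. Tile the grid by $k\times k$ grids. All but $O_k(n)$ tiles carry a coloring counted by $F_k$. So the number of pairs is at most $(4^kF_k)^{n^2/k^2}e^{o(n^2)}$ for each fixed $k$, and we let $k\to\infty$.

For the lower bounds we use Lemma~\ref{lem:cap}, now with $\gamma=\log\kappa$, pairing each leg with the opposite one. Each arrow coloring in that lemma is a pair of edge-disjoint spanning trees of the wired grid. This proves (2). Coloring the unused legs red gives two groves of $\xi_n$, which proves (1).

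For (3), embed the grid in the torus of side $n+2$. Make column $n+1$ red and column $n+2$ blue, both pointing up. Make row $n+1$ red and row $n+2$ blue, both pointing right. Fill in the edges across these two strips as in the main slab of Proposition~\ref{prop:odd}. At the four vertices where the strips meet, override the colors as follows. At $(n+1,n+2)$, the right edge is blue and the upper edge is red. At the other three, the right edge is red and the upper edge is blue.

This is an arrow coloring of the torus. Every red path ends by circling row $n+1$, and every blue path ends by circling column $n+2$. The four edges at the vertex $(n+2,n+1)$ lie on these two cycles. Deleting that vertex leaves a red and a blue spanning tree, which proves (3).

The last assertion follows from (2) on dividing by the square of the number of spanning trees.
\end{proof}

\end{document}
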